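# Doubly periodic instantons beyond finite energy: a decay threshold and a sharp energy gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki determined the asymptotic behaviour of instantons on $T^2\times\mathbb C$ with square-integrable curvature. We extend his asymptotic theorems to all rank $r$ instantons with $|F|=O(|w|^{-\alpha})$ for some $\alpha>(2r-2)/(2r-1)$. The spectral curve is then asymptotically logarithmic, and the energy is a quantized multiple of $\log R$ up to a bounded error. This gives a sharp criterion for finite energy. The threshold is optimal in ranks 1 and 2 for every torus, and in ranks 3, 4 and 6 for tori with the corresponding symmetry.

## 1. Introduction

Let $T=\mathbb C/L$ have area $|T|$, and let $\operatorname{sys}$ be the length of a shortest nonzero vector of $L$. Give $T\times\mathbb C$ the metric $|dz|^2+|dw|^2$. An *instanton* is an anti-self-dual unitary connection $\nabla$ on a Hermitian bundle $E$ of rank $r$. We do not assume that its curvature $F$ is square-integrable. Unless stated otherwise, it is defined on an end $T\times\{|w|\ge R_0\}$. Put
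$$|F|^2=\sum_{i<j}\operatorname{tr}F_{ij}F_{ij}^*,\qquad \mathcal E(R)=\int_{T\times\{R_0\le|w|\le R\}}|F|^2 .$$

Let $L^\vee=(\pi/|T|)L$ and $T^\vee=\mathbb C/L^\vee$. A point $\zeta\in T^\vee$ corresponds to the flat line bundle $d+\zeta\,d\bar z-\bar\zeta\,dz$. If $\zeta=\zeta(w)$ is holomorphic, the same formula defines a rank one instanton with $|F|^2=8|\zeta'|^2$.

Where $F$ is small, $E|_{T\times\{w\}}$ is an iterated extension of degree zero line bundles $\zeta_1(w),\dots,\zeta_r(w)$. The *spectrum*
$$\varphi(w)=\{\zeta_1(w),\dots,\zeta_r(w)\}\in\operatorname{Sym}^rT^\vee$$
is holomorphic in $w$ [FMW, M1]. Its graph in $T^\vee\times\mathbb C$ is the spectral curve. On $\operatorname{Sym}^rT^\vee$ we use the distance $\min_\varpi\max_j\operatorname{dist}(\zeta_j,\xi_{\varpi(j)})$, where $\varpi$ runs over permutations.

### Previous results

Biquard and Jardim [BJ] found the asymptotics of rank two instantons with $|F|=O(|w|^{-2})$. The strongest general result I know is Mochizuki's [M1, Theorems 1.1–1.3]. If $F\in L^2$, then:

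- $\varphi$ extends holomorphically over $\infty$;
- $\nabla$ is exponentially close to a $T$-invariant connection;
- $|F|=O(|w|^{-1-\rho})$ for some $\rho>0$.

He also proved that $F\in L^2$ if $F\to0$ and $\varphi$ is assumed to extend. From these results he obtained the Nahm correspondence between $L^2$-instantons on $T\times\mathbb C$ and wild harmonic bundles on $T^\vee$.

For instantons invariant under a circle, that is, periodic monopoles, infinite energy is treated in [M2]. The assumptions there are that $F\to0$ and that the Higgs field is $O(\log|w|)$.

### New results

A *logarithmic model* is a map $\varphi_0(w)=\{c_j\log w+d_j\}_{j=1}^r$, with $c_j\in\mathbb C$ and $d_j\in T^\vee$, for which some permutation $\varpi$ satisfies
$$c_{\varpi(j)}=c_j,\qquad d_{\varpi(j)}=d_j+2\pi i c_j .$$
Thus $\varphi_0$ is single-valued, and its *charges* $c_j$ are quantized:
$$2\pi i\,p\,c_j\in L^\vee\quad\text{if $j$ lies on a cycle of $\varpi$ of length }p.\tag{1.1}$$
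Gluing the rank one instantons $\zeta=c_j\log w+d_j$ by $\varpi$ gives an instanton with spectrum $\varphi_0$ and $|F|^2=8\sum|c_j|^2/|w|^2$.

**Theorem 1.** *Suppose that an instanton of rank $r$ satisfies*
$$|F|=O(|w|^{-\alpha})\quad\text{for some }\ \alpha>\alpha_r:=\frac{2r-2}{2r-1}.\tag{1.2}$$

*(a) There are a logarithmic model $\varphi_0$ and $\sigma>0$ with $\operatorname{dist}(\varphi(w),\varphi_0(w))=O(|w|^{-\sigma})$.*

*(b) There are positive constants $\kappa,C_k,\sigma_k$ with the following property. For all large $w_0$, the translation action of $T$ lifts unitarily to $E$ over $T\times B(w_0,\kappa|w_0|)$, and an invariant unitary connection $\nabla^\circ$ there satisfies*
$$|\nabla^k(\nabla-\nabla^\circ)|\le C_ke^{-\sigma_k|w_0|}\qquad(k\ge0).$$

*(c) $\mathcal E(R)=16\pi|T|\sum_j|c_j|^2\,\log R+O(1)$.*

*(d) The following are equivalent: $F\in L^2$; all $c_j$ vanish; $\varphi$ extends holomorphically over $\infty$; $|F|=O(|w|^{-1-1/r})$.*

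By Mochizuki's decay theorem, every $L^2$-instanton satisfies (1.2). His class is therefore exactly the charge zero part of ours.

**Corollary 2.** *Under (1.2), the energy is finite as soon as*
$$\liminf_{R\to\infty}\frac{\mathcal E(R)}{\log R}<\frac{4\pi\operatorname{sys}^2}{r|T|}.$$
*In particular, every instanton with*
$$\limsup_{|w|\to\infty}|w|\,|F|<\sqrt{\frac2r}\;\frac{\operatorname{sys}}{|T|}$$
*has finite energy. Both constants are sharp for every $r$ and $T$. For instantons on all of $T\times\mathbb C$, they can be multiplied by $4$ and $2$ respectively.*

Hence either criterion can replace the $L^2$ hypothesis in Mochizuki's Nahm correspondence.

**Theorem 3.** *Let $r\in\{2,3,4,6\}$, and suppose that $e^{2\pi i/r}L=L$, which is automatic for $r=2$. For every $\tau>0$ there is an instanton of rank $r$ with*
$$|F|=O(|w|^{-\alpha_r}),\qquad \mathcal E(R)=\tau\log R+O(1).$$
*So Theorem 1 and the energy gap both fail at $\alpha=\alpha_r$.*

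For any $r$ and $T$, the example $\zeta=w^{1/r}$ shows that Theorem 1 fails at $\alpha=1-1/r$. This gives optimality for $r=1$. I do not know whether $\alpha_r$ is optimal in the remaining cases, and I do not construct a Nahm transform for nonzero charges.

One tool is a local estimate that remains valid at branch points of the spectral curve.

**Theorem 4.** *There are $\epsilon_0,C>0$, depending only on $T$ and $r$, with the following property. Suppose that an instanton on $T\times\overline{B(w_0,\ell)}$ satisfies $|F|\le\epsilon_0$ and $\operatorname{dist}(\varphi(w),\varphi(w_0))\le1/\ell$ throughout. Then $|F|\le C\ell^{-2}$ on $T\times\{w_0\}$.*

The use of fibre holonomy, and of a spectrally truncated Higgs field paired with the curvature, draws on work on ALF spaces [CLS, CS]. Related adiabatic estimates appear in [DJZ]. The exponent $1+1/r$ in (d) is attained by examples in [M1].

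### Conventions

We write $\Delta=\sum\partial_i^2$ and $A_R=\{R\le|w|\le2R\}$, and $\|\cdot\|$ is the $L^2$ norm. The letter $\sigma$ denotes a positive constant that may decrease from line to line. In §§2–3, constants depend only on $T$ and $r$.

Instantons satisfy the Bochner formula $\sum\nabla_i\nabla_iF=F*F$, where $*$ is a fixed bilinear expression in commutators. Hence, for compactly supported $\chi$,
$$\Delta|F|^2\ge2|\nabla F|^2-C|F|^3,\qquad \|\chi\nabla F\|^2\le C\int\big(\chi^2|F|^3+|d\chi|^2|F|^2\big).\tag{1.3}$$
We also use $\epsilon$-regularity [U]: if the energy on a ball $B$ of fixed radius is small, then $|\nabla^kF|\le C_k\|F\|_{L^2(B)}$ at its centre.

## 2. Holonomy

Fix a basis $\lambda_1,\lambda_2$ of $L$. For $\lambda\in\{\lambda_1,\lambda_2\}$, let $P_t$ be parallel transport from $x$ to $x+t\lambda$. Let $U=U_\lambda=P_1$, a unitary section of $\operatorname{End}E$. Put
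$$\eta=F(\lambda,\cdot),\qquad G(x)=\int_0^1|\nabla F|(x+t\lambda)\,dt .$$
Anti-self-duality gives $|\eta|^2=\frac12|\lambda|^2|F|^2$, and the Yang–Mills equation gives $\nabla^*\eta=0$. Also $\|\chi G\|\le\|\chi\nabla F\|$ when $\chi$ depends only on $w$.

The variation formula for holonomy is
$$U^{-1}\nabla U=\int_0^1P_t^{-1}\eta(x+t\lambda)P_t\,dt .$$
Since $|P_t^{-1}\eta(x+t\lambda)P_t-\eta(x)|\le CG(x)$ for $0\le t\le1$, we obtain
$$\nabla_\lambda U=0,\qquad |U^{-1}\nabla U-\eta|\le CG,\qquad |[U,\eta]|\le CG.\tag{2.1}$$

**Lemma 5.** *Let a unitary connection of rank $r$ over $T$ have $|F|\le\epsilon$, with $\epsilon$ sufficiently small. Then the holomorphic bundle is an iterated extension of degree zero line bundles $\zeta_1,\dots,\zeta_r$. At every point there is an orthonormal basis in which*
$$U_{\lambda_k}=\operatorname{diag}\big(e^{-2i\operatorname{Im}(\zeta_j\bar\lambda_k)}\big)+O(\epsilon^{1/2}),\qquad k=1,2.$$

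*Proof.* For a holomorphic subbundle $E'$ with orthogonal projection $\Pi$, the Chern–Weil formula reads
$$2\pi\deg E'=\int\operatorname{tr}(i\Pi F)-\|\bar\partial\Pi\|^2 .$$
Degrees are integers, so $E$ is semistable of degree zero. By Atiyah's classification [A], it has a full flag of degree zero subbundles.

Split the flag orthogonally and write $\nabla=D+B\,d\bar z-B^*dz$, with $D$ diagonal and $B$ strictly upper triangular. The Chern–Weil formula for the flag gives $\|B\|^2\le C\epsilon$. The diagonal and upper triangular parts of $F$ give
$$|F_D|+|D_zB|\le C(\epsilon+|B|^2).$$
Integration by parts gives $\|D_{\bar z}B\|^2=\|D_zB\|^2+O(\int|F_D||B|^2)$. Together with the Kato and Ladyzhenskaya inequalities, this yields
$$\|DB\|^2\le C(\epsilon^2+\|B\|_{L^4}^4),\qquad \|B\|_{L^4}^4\le C\epsilon(\epsilon+\|DB\|^2).$$
For small $\epsilon$ it follows that $\|DB\|+\|F_D\|\le C\epsilon$.

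Each diagonal entry of $F_D$ has integral zero. So $F_D=da$ for a diagonal, imaginary, coexact form $a$ with $\|a\|_{W^{1,2}}\le C\epsilon$. The connection $D-a$ is flat. Since $a^{0,1}$ is $\bar\partial$-exact, it is the sum of the flat line bundles $\zeta_j$.

By the trace theorem, $|a|+|B|$ has integral $O(\epsilon^{1/2})$ along every closed geodesic in the direction $\lambda_k$. This integral bounds the difference between the holonomies of $\nabla$ and $D-a$. ∎

Consequently, if $|F|\le\epsilon$ over the segment $[w,w']$, with $\epsilon$ small, then
$$\operatorname{dist}(\varphi(w),\varphi(w'))\le C\big(\epsilon|w-w'|+\epsilon^{1/2}\big).\tag{2.2}$$
Indeed, $|\nabla U_{\lambda_k}|\le C\epsilon$. After parallel transport, the two commuting pairs from Lemma 5 therefore differ by at most the right side of (2.2). Let them have eigenbases $e_i,e_j'$ and joint eigenvalues $t_i,t'_j\in U(1)^2$. Their squared distance is
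$$\sum_{i,j}|\langle e_i,e'_j\rangle|^2|t_i-t'_j|^2 .$$
By Birkhoff's theorem on doubly stochastic matrices, this is at least $\min_\varpi\sum_i|t_i-t'_{\varpi(i)}|^2$. This is the Hoffman–Wielandt argument, and it proves (2.2).

**Lemma 6.** *Let $0<s\le1$. Let $I\subsetneq U(1)$ be a finite union of disjoint closed arcs whose complementary arcs have length at least $s$. Let $\psi:I\to i\mathbb R$ be, on each arc, a branch of the logarithm plus a constant, with $|\psi|\le7rs$. Suppose that the eigenvalues of $U$ lie in $I$ over $T\times\Omega$, and put $\Psi=\psi(U)$. Then*
$$|\nabla\Psi-\eta|\le CG/s.\tag{2.3}$$
*Moreover, there is $K=K(T,r)$ such that, if $|F|\le s^2/K^2$ over $\Omega$, then*
$$\|\chi F\|\le Cs\|d\chi\|\tag{2.4}$$
*for every Lipschitz function $\chi(w)$ with compact support in $\Omega$.*

*Proof.* The section $\Psi$ is smooth by the holomorphic functional calculus. In an eigenbasis of $U$ at a point, with eigenvalues $t_i$,
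$$(\nabla\Psi)_{ij}=k_{ij}(U^{-1}\nabla U)_{ij},\qquad k_{ij}=t_i\frac{\psi(t_i)-\psi(t_j)}{t_i-t_j},$$
where $k_{ij}=1$ if $t_i=t_j$.

If $|t_i-t_j|<s/2$, the short arc between $t_i$ and $t_j$ lies in $I$, so $k_{ij}=1+O(|t_i-t_j|)$. Otherwise $|k_{ij}|\le28r$. In both cases $|k_{ij}|\le C$ and $|k_{ij}-1|\le C|t_i-t_j|/s$. Hence
$$|\nabla\Psi-\eta|\le C|U^{-1}\nabla U-\eta|+C|[U,\eta]|/s,$$
and (2.1) gives (2.3).

Since $\nabla^*\eta=0$,
$$\int\chi^2|\eta|^2=-2\int\chi\langle d\chi\otimes\Psi,\eta\rangle+\int\chi^2\langle\eta-\nabla\Psi,\eta\rangle .$$
Using (2.3) and then (1.3), we get
$$\|\chi F\|\le Cs\|d\chi\|+Cs^{-1}\|\chi\nabla F\|\le Cs\|d\chi\|+CK^{-1}\|\chi F\|.$$
For large $K$ the last term can be absorbed. ∎

## 3. Proof of Theorem 4

Put $m(w)=\max_{T\times\{w\}}|F|$. Let $N^2$ be the maximum of $(\ell-|w-w_0|)^2m(w)$ on the disc, attained at $w_1$. It suffices to bound $N$, so assume $N\ge6$.

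Put $\epsilon=m(w_1)$ and $\Omega=B(w_1,\frac12N\epsilon^{-1/2})$. Then $|F|\le4\epsilon$ over $\Omega$, and $1/\ell\le\epsilon^{1/2}$. By Lemma 5 and the hypothesis, the eigenvalues of $U$ over $\Omega$ lie within arc distance $C_1\epsilon^{1/2}$ of $r$ fixed points.

Put $s=\max(C_1,2K)\epsilon^{1/2}$, and choose $\epsilon_0$ so small that $3rs\le1$. Take the closed arcs of radius $s$ about those $r$ points, and fill in all gaps shorter than $s$. The resulting set $I$ has total length at most $3rs$. On each component define $\psi(t)=\log(t/u)$, where $u$ is a point of that component. Then Lemma 6 applies.

In (2.4), take the logarithmic cutoff between the radii $\epsilon^{-1/2}$ and $\frac13N\epsilon^{-1/2}$. This gives
$$\int_{T\times B(w_1,\epsilon^{-1/2})}|F|^2\le\frac{C\epsilon}{\log(N/3)}.$$

On the other hand, $\Delta|F|^2\ge-C\epsilon|F|^2$ over $\Omega$. Lift to $\mathbb C\times\Omega$, and let $B^4$ be the ball of radius $\epsilon^{-1/2}$ about a point over $w_1$ where $|F|=\epsilon$. This ball covers each point of $T\times\Omega$ at most $C/\epsilon$ times. The mean value inequality gives
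$$\epsilon^2\le C\epsilon^2\int_{B^4}|F|^2\le C\epsilon\int_{T\times B(w_1,\epsilon^{-1/2})}|F|^2 .$$
Therefore $\log(N/3)\le C$. ∎

## 4. The spectral curve

For a holomorphic map $\varphi$ from $\{|w|\ge R_0\}$ to $\operatorname{Sym}^rT^\vee$, put
$$J=\sum_j|\zeta_j'|^2,\qquad \mathcal A(R)=\int_{R_0\le|w|\le R}J .$$
We enlarge $R_0$ when convenient.

**Proposition 7.** *Let $\alpha_r<\alpha<1$ and $\ell(w)=|w|^{\alpha/2}$. Suppose that*
$$\operatorname{dist}(\varphi(w),\varphi(w'))\le C/\ell(w)\quad\text{whenever }|w-w'|\le4\ell(w).\tag{4.1}$$
*Then there is a logarithmic model $\varphi_0$ with $\operatorname{dist}(\varphi,\varphi_0)=O(|w|^{-\sigma})$ and*
$$\int_{A_R}\Big|J-|w|^{-2}\sum_j|c_j|^2\Big|=O(R^{-\sigma}).\tag{4.2}$$
*If all $c_j$ vanish, each branch $\zeta_j$ is holomorphic in $w^{-1/p}$ at $\infty$, for some $p\le r$.*

The difficulty is that the curve may have infinitely many branch points, at which the $\zeta_j'$ are unbounded. We bound their number by the area, and then use that bound to improve the area estimate. We need an elementary lemma.

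**Lemma 8.** *Let $q$ be locally Lipschitz on $\mathbb C$, zero near $0$, and $o(|w|)$ at infinity. Suppose that $\int_{A_R}|\partial_{\bar w}q|=O(R^{1+\beta})$ with $0<|\beta|<1$. Then, for some constant $a$,*
$$R^{-2}\int_{A_R}|q-a|=O(R^\beta).$$

*Proof.* The Cauchy–Pompeiu formula for $q/w$ gives
$$q(w)=\frac1\pi\int\partial_{\bar\xi}q\,\Big(\frac1\xi+\frac1{w-\xi}\Big)\,dA(\xi).$$
If $\beta>0$, take $a=0$. The mean modulus of the kernel over $w\in A_R$ is $O(1/|\xi|)$ for $|\xi|\le4R$, and $O(R/|\xi|^2)$ otherwise.

If $\beta<0$, take $a=\pi^{-1}\int\xi^{-1}\partial_{\bar\xi}q$, which converges. The remaining kernel has mean modulus $O(1/\max(R,|\xi|))$.

In both cases, sum over dyadic annuli in $\xi$. ∎

*Proof of Proposition 7.* Let $Z$ be the discrete set where the number of distinct points of $\varphi(w)$ is not maximal. Let $n(R)$ be the number of its points with $|w|\le R$.

Off $Z$, the branches are locally holomorphic, and any two are either identical or nowhere equal. At points of $Z$ they have Puiseux expansions, so $J\in L^p_{\rm loc}$ for some $p>1$. In particular, if a continuous function has Laplacian $O(J)$ off $Z$, its distributional Laplacian has no singular part on $Z$.

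**Step 1: local bounds.** Put $p_k=\sum_j(\zeta_j')^k$. We claim that
$$\int_{B(w,3\ell(w))}J\le C|w|^{-\alpha},\qquad |p_1(w)|\le C|w|^{-\alpha},\tag{4.3}$$
and
$$|\zeta_j'(w)|\le C|w|^{-\alpha}\quad\text{if }\operatorname{dist}(w,Z)\ge\ell(w).\tag{4.4}$$

Over $B(w,4\ell)$, all branches lie in a union of $r$ discs of radius $C/\ell$. Choose a base point in each component of this union. Let $x_j\in\mathbb C$ be the displacement of $\zeta_j$ from its base point, so that $|x_j|\le C/\ell$.

Testing $\Delta\sum|x_j|^2=4J$ against a cutoff gives the first bound. Cauchy's estimate for the holomorphic function $\sum x_j$ gives the second. Cauchy's estimate for $x_j$ on $B(w,\ell)$ gives (4.4).

It follows that $\mathcal A(R)=O(R^{2-2\alpha})$. Since $p_1$ is holomorphic and tends to zero, $wp_1=a_1+O(1/|w|)$ for a constant $a_1$. This proves the proposition for $r=1$. From now on $r\ge2$, so $2-2\alpha<1$.

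**Step 2: counting $Z$.** Let $\Gamma\le0$ be a Green function on $T^\vee$, with $\Delta\Gamma=2\pi(\delta_0-1/|T^\vee|)$. Put $v=\sum\Gamma(\zeta_i-\zeta_j)$, summed over ordered pairs of non-identical branches. Then $v\le0$, and $|\Delta v|\le CJ$ off $Z$.

Near $b\in Z$, take the product of the differences $\zeta_i-\zeta_j$ over the pairs that collide at $b$. It is single-valued, holomorphic, and zero at $b$. So $v$ equals $m_b\log|w-b|$ plus a continuous function, with $m_b\ge1$. Jensen's formula gives
$$\int_{R_0}^Rn(t)\frac{dt}t\le C\int_{R_0}^R\mathcal A(t)\frac{dt}t+C\log R.\tag{4.5}$$

**Step 3: improving the growth.** Put
$$\gamma=\alpha(r-\tfrac12)-(r-1).$$
The hypothesis $\alpha>\alpha_r$ says exactly that $\gamma>0$. Also $\gamma<\alpha/2$.

Choose a Lipschitz function $0\le\chi\le1$ that vanishes for $|w|\le 2R_0$ and, for large $|w|$, satisfies:

- $\chi=0$ where $\operatorname{dist}(w,Z)\le\ell(w)$;
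- $\chi=1$ where $\operatorname{dist}(w,Z)\ge2\ell(w)$;
- $|d\chi|\le C/\ell(w)$.

For large $R$, the set $A_R\cap\{\chi\ne1\}$ is covered by at most $n(4R)$ discs $B(b,3\ell(b))$ with $b\in Z$.

For $2\le k\le r$, put $q_k=\chi w^kp_k$. By (4.4), $|q_k|\le C|w|^{r(1-\alpha)}=o(|w|)$, and
$$\int_{A_R}|\partial_{\bar w}q_k|\le Cn(4R)R^{\alpha/2+r(1-\alpha)}=Cn(4R)R^{1-\gamma}.\tag{4.6}$$

Roots are bounded in terms of power sums, so $J\le C\sum_{k=1}^r|p_k|^{2/k}$. Use this where $\chi=1$, and use (4.3) elsewhere. For every measurable $X\subset A_R$ we obtain
$$\int_XJ\le Cn(4R)R^{-\alpha}+CR^{-2}\int_X\Big(1+\sum_{k=2}^r|q_k|\Big).\tag{4.7}$$

Suppose that $\mathcal A(R)=O(R^\rho)$, with $0<\rho<1$ and $\rho\ne\gamma$. Then (4.5) and the monotonicity of $n$ give $n(R)=O(R^\rho)$. By (4.6) and Lemma 8, there are constants $a_k$ with
$$R^{-2}\int_{A_R}|q_k-a_k|=O(R^{\rho-\gamma}).\tag{4.8}$$
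Now (4.7) gives $\int_{A_R}J=O(1+R^{\rho-\gamma})$. If $\rho>\gamma$, we may therefore replace $\rho$ by $\rho-\gamma$.

Start with some $\rho\in(2-2\alpha,1)$ that is not an integer multiple of $\gamma$. After finitely many steps, $0<\rho<\gamma$. Write $\gamma-\rho=4\delta$, so that $0<\delta<1/8$. Then the right side of (4.8) is $O(R^{-4\delta})$, and
$$\mathcal A(R)=O(\log R),\qquad n(R)=O(\log^2R).$$

**Step 4: the charges.** Define the multiset $\{c_j\}$ by $\sum_jc_j^k=a_k$ for $1\le k\le r$. Call $w$ *good* if it lies outside all the discs $B(b,|b|^{1-\delta})$, $b\in Z$.

For a large good $w$, we have $\chi=1$ on $B(w,\frac14|w|^{1-\delta})$, so each $q_k$ is holomorphic there. The mean value property and (4.8) give $w^kp_k=a_k+O(|w|^{-2\delta})$. Roots depend Hölder continuously on power sums. Hence, as multisets,
$$\{w\zeta_j'(w)\}=\{c_j\}+O(|w|^{-\sigma})\qquad\text{for good }w.\tag{4.9}$$

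The set $X$ of points of $A_R$ that are not good has area $O(R^{2-2\delta}\log^2R)$. By (4.7) and (4.8), $\int_XJ=O(R^{-\sigma})$. Together with (4.9), this proves (4.2).

**Step 5: the model.** We have $\sum_{b\in Z,\,|b|\ge R}|b|^{-\delta}=O(R^{-\sigma})$. Project the exceptional discs to the coordinates $\arg w$ and $\log|w|$. This shows two things:

- some ray consists of good points from a certain radius on;
- every large $w$ lies between two good circles centred at $0$ whose radii have ratio $1+O(|w|^{-\sigma})$.

Along a good path far from the origin, continuity and (4.9) force each $w\zeta_j'$ to stay near a single charge. Number the branches on the ray accordingly. Integration gives constants $d_j\in T^\vee$ with
$$\zeta_j=c_j\log w+d_j+O(|w|^{-\sigma}).$$
This estimate persists as the branches are continued once round a good circle.

Such a continuation permutes the branches. Some permutation $\varpi$ occurs for arbitrarily large good circles. Letting their radii tend to infinity gives $c_{\varpi(j)}=c_j$ and $d_{\varpi(j)}=d_j+2\pi ic_j$. We have thus found a logarithmic model $\varphi_0$ with $\operatorname{dist}(\varphi,\varphi_0)=O(|w|^{-\sigma})$ on good circles.

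Let $A$ be one of the thin annuli between good circles, at radius about $R$. Give $T^\vee\times\mathbb C^*$ the flat metric $|d\zeta|^2+|dw/w|^2$. By (4.2), the spectral curve over $A$ has area at most
$$\int_A(r|w|^{-2}+J)=O(R^{-\sigma}).$$
By Lelong's inequality, a closed analytic curve through the centre of a Euclidean ball of radius $t$ has area at least $\pi t^2$. So every point of the curve over $A$ is within $O(R^{-\sigma/2})$ of the curve over $\partial A$.

Consider a radial segment from $w\in A$ to a point $w'\in\partial A$. Since $\varphi_0$ is Lipschitz in $\log w$, all points of $\varphi$ along this segment lie in the union of the $r$ discs of radius $CR^{-\sigma/2}$ about the points of $\varphi_0(w')$. The number of points in each component of this union is constant along the segment. Therefore $\operatorname{dist}(\varphi(w),\varphi(w'))=O(R^{-\sigma/2})$. The estimate for $\operatorname{dist}(\varphi,\varphi_0)$ now holds everywhere, with a smaller $\sigma$.

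**Step 6: zero charges.** If all $c_j$ vanish, then $\mathcal A$ is bounded by (4.2). By (4.5), $n$ is bounded, so $Z$ is finite. Each branch is then a holomorphic map to $T^\vee$ from a punctured disc with coordinate $w^{-1/p}$, for some $p\le r$. The holomorphic form $d\zeta_j$ is square-integrable, so it extends over the puncture. Hence so does $\zeta_j$. ∎

## 5. Energy and local invariance

**Proposition 9.** *Suppose that $|F|=O(|w|^{-\alpha})$ with $0<\alpha<1$, and that $\varphi$ is uniformly continuous for the metric $|dw|/|w|$. Then*
$$\mathcal E(R)=8|T|\,\mathcal A(R)+O(1),$$
*and conclusion (b) of Theorem 1 holds.*

*Proof.* Let $\Omega=B(w_0,\kappa R)$, with $R=|w_0|$ large and $\kappa$ small but fixed. Write $t\Omega$ for the concentric disc with $t$ times the radius.

Any $r$ points of $U(1)$ leave a gap of length at least $2\pi/r$. By Lemma 5 and uniform continuity, the eigenvalues of $U$ over $\Omega$ therefore stay a fixed distance away from some open arc of length $s=1/r$. So do the numbers $e^{-2i\operatorname{Im}(\zeta_j\bar\lambda)}$. Apply Lemma 6 on the complementary arc, with $\psi$ a branch of the logarithm satisfying $|\psi|\le2\pi$. In particular, $e^\Psi=U$.

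**Energy.** By (2.4), (1.3) and (2.3),
$$\int_{T\times\frac12\Omega}|F|^2\le C,\qquad \int_{T\times\frac14\Omega}|\nabla\Psi-\eta|^2\le CR^{-\alpha}.\tag{5.1}$$
Let $\chi(w)$ be supported in $\frac14\Omega$, with $|\nabla^j\chi|\le CR^{-j}$ for $j\le2$. Using $\nabla^*\eta=0$, and writing $\approx$ for equality up to $O(R^{-\alpha/2})$, we have
$$\int\chi|\eta|^2\approx\int\chi\langle\nabla\Psi,\eta\rangle=-\int\langle d\chi\otimes\Psi,\eta\rangle\approx-\int\langle d\chi\otimes\Psi,\nabla\Psi\rangle=\frac12\int(\Delta\chi)|\Psi|^2 .$$
Put $i\theta_j=\psi(e^{-2i\operatorname{Im}(\zeta_j\bar\lambda)})$. Lemma 5 gives $|\Psi|^2=\sum\theta_j^2+O(R^{-\alpha/2})$. Also $\frac12\Delta\sum\theta_j^2=4|\lambda|^2J$ as distributions. Therefore
$$\int_{T\times\Omega}\chi|F|^2=8|T|\int_\Omega\chi J+O(R^{-\alpha/2}).\tag{5.2}$$

Sum (5.2) over a partition of unity that is invariant under $w\mapsto2w$. The errors are summable. By (5.1) and (5.2), each dyadic annulus contributes a bounded amount to $\mathcal E$ and to $\mathcal A$. Passing to a sharp cutoff therefore costs $O(1)$, and the energy formula follows.

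**Invariance under one circle.** Since $\nabla_\lambda\Psi=0$ and $e^\Psi=U$, the maps $g_t=P_te^{-t\Psi}$ define a unitary action of $\mathbb R/\mathbb Z$ covering translation by $t\lambda$. On $\operatorname{End}E$-valued tensors its generator is $\mathcal L=\nabla_\lambda+\operatorname{ad}\Psi$. Put
$$\xi=\frac d{dt}\Big|_{t=0}g_t^*\nabla=\eta-\nabla\Psi,\qquad \Phi=\mathcal LF=d_\nabla\xi .$$
Both $\xi$ and $\Phi$ have zero average under the action. Since $\xi(\lambda)=0$, we have $\Phi(\lambda,\cdot)=\nabla_\lambda\xi$.

Along an orbit, take an invariant frame that diagonalizes $\Psi$, with eigenvalues $\psi_j$. On the $n$-th Fourier mode of the $(j,k)$ entry, $\nabla_\lambda$ acts by $2\pi in-(\psi_j-\psi_k)$. For $n\ne0$ this has modulus at least $1/r$. So, in $L^2$ of every torus fibre,
$$\|\xi\|\le C\|\Phi\|,\qquad \|\Phi\|\le C\|\nabla\Phi\|.\tag{5.3}$$

Apply $\mathcal L$ to the Bochner formula, using $[\mathcal L,\nabla_i]=\operatorname{ad}\xi_i$:
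$$\sum_i\big(\nabla_i\nabla_i\Phi+\nabla_i[\xi_i,F]+[\xi_i,\nabla_iF]\big)=F*\Phi+\Phi*F .$$
By $\epsilon$-regularity, $\epsilon:=\sup_{T\times\Omega}(|F|+|\nabla F|)$ tends to zero as $R\to\infty$. Pair the equation with $\chi^2\Phi$, where $\chi=\chi(w)$ has compact support in $\Omega$. Integrating by parts and using (5.3) gives
$$\|\chi\nabla\Phi\|^2\le C\|\chi\nabla\Phi\|\,\big\||d\chi|\Phi\big\|+C\epsilon\|\chi\nabla\Phi\|^2 .$$
Hence $\|\chi\Phi\|\le C\||d\chi|\Phi\|$ for large $R$.

The function $H(t)=\int_{T\times B(w_0,t)}|\Phi|^2$ therefore satisfies $H(t)\le C(H(t+1)-H(t))$ for $t+1<\kappa R$. Since $H(\kappa R)=O(R^2)$, iteration gives $H(\kappa R/2)=O(e^{-\sigma R})$. By (5.3), $\xi$ is exponentially small in $L^2(T\times\frac12\Omega)$.

Each covariant derivative of $F$ is uniformly bounded. So the same holds for $U$, $\Psi$ and $\xi$. Interpolation shows that each covariant derivative of $\xi$ is exponentially small over $\frac14\Omega$.

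**Invariance under $T$.** Let $\nabla'$ be the average of $\nabla$ under the action for $\lambda_1$. The identity $g_t^*\nabla-\nabla=\int_0^tg_u^*\xi\,du$ shows that $\nabla'-\nabla$ is exponentially small with all derivatives.

Now construct the action for $\lambda_2$ from $\nabla'$, using the same branch of the logarithm as for $\nabla$. This construction needs no equation on $\nabla'$. The new action commutes with the first, because the first preserves $\nabla'$. Its form $\xi$ is exponentially close to the corresponding form for $\nabla$, so it is exponentially small with all derivatives.

The two actions give an action of $T$. Averaging $\nabla'$ under the second action gives $\nabla^\circ$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Decrease $\alpha$ so that $\alpha_r<\alpha<1$. Estimate (2.2) gives (4.1), so Proposition 7 proves (a). In particular, $\varphi$ is uniformly continuous for $|dw|/|w|$. By (4.2),
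$$\mathcal A(R)=2\pi\sum|c_j|^2\log R+O(1).$$
Proposition 9 now gives (b) and (c).

If all charges vanish, Proposition 7 shows that $\varphi$ extends and that $|\zeta_j'|=O(|w|^{-1-1/r})$. Theorem 4 then applies at every large $w$, with $\ell=c|w|^{(1+1/r)/2}$ and $c$ small. It gives $|F|=O(|w|^{-1-1/r})$, which implies $F\in L^2$.

Conversely, the charges vanish by (c) if $F\in L^2$, and by (a) if $\varphi$ extends. This proves (d). ∎

*Proof of Corollary 2.* The shortest nonzero vectors of $L^\vee$ have length $\pi\operatorname{sys}/|T|$. By (1.1), a cycle of length $p$ with nonzero charge contributes at least $\operatorname{sys}^2/(4p|T|^2)$ to $\sum|c_j|^2$. Since $p\le r$, parts (c) and (d) give the first criterion.

If $|F|\le M/|w|$ for large $w$, then $\mathcal E(R)\le2\pi|T|M^2\log R+O(1)$. This gives the second criterion.

Equality holds in both criteria for the model $\zeta=\nu\log w/(2\pi ir)$ with its $r$ branches, where $\nu$ is a shortest nonzero vector of $L^\vee$. This model has infinite energy.

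On $T\times\mathbb C$, the bundle $\det E$ defines an entire map to $T^\vee$. Its derivative is $p_1$ near infinity, which tends to zero. So $p_1=0$ and $\sum c_j=0$. If some charge is nonzero, at least two cycles therefore carry nonzero charge. Their lengths satisfy $1/p+1/p'\ge4/r$, which gives the improved constants. ∎

## 7. Proof of Theorem 3

We choose a spectral curve invariant under a dilation, construct an approximate solution, and correct it. The gluing is of the kind used by Fu and by Fu–Zhang on a compact product of elliptic curves (see [FZ]). The correction is the standard exhaustion by Dirichlet problems, as in [NR].

**The curve.** Let $\wp:T^\vee\to\mathbb P^1$ be the quotient by the $r$-th roots of unity. Choose a rational map $g_1:\mathbb P^1\to\mathbb P^1$ as in the table, placing its branch values at the orbifold points in the order shown.

| $r$ | Orbifold orders of $\wp$ | $g_1$ | Local degrees of $g_1$ over these points |
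|---|---|---|---|
| 2 | $(2,2,2,2)$ | identity | $(1,1,1,1)$ |
| 3 | $(3,3,3)$ | quotient by the Klein four-group | $(2,2,2)$ |
| 4 | $(2,4,4)$ | tetrahedral quotient | $(2,3,3)$ |
| 6 | $(2,3,6)$ | icosahedral quotient | $(2,3,5)$ |

Fix $M>1$. Let $g_0$ be a meromorphic function of degree two on the elliptic curve $\mathbb C^*/M^{\mathbb Z}$. Put $g=g_1\circ g_0$. Its degree $N=2\deg g_1$ is independent of $M$. Define
$$S=\{(\zeta,w)\in T^\vee\times\mathbb C^*:\wp(\zeta)=g(w)\}.$$
The projection $\operatorname{pr}:S\to\mathbb C^*$ has degree $r$ and defines a map $\varphi$. It is unramified off the preimage $Z$ under $g$ of the orbifold points.

Choose a small $\kappa$ so that the discs $D_b=B(b,\kappa|b|)$, $b\in Z$, have disjoint closures. Over $D_b$, the curve is a disjoint union of contractible pieces
$$t^m=Q(w),\qquad t=\zeta-\zeta_0 .$$
Here $m$ is the orbifold order, and $Q$ vanishes only at $b$, to some order $k$. The table gives $k/m\ge(r-1)/r$. Up to dilation by powers of $M$ there are finitely many pieces. Hence
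$$\operatorname{dist}(\varphi(w),\varphi(w'))\le C\big(|w-w'|/|w|\big)^{(r-1)/r}\qquad(|w-w'|\le|w|/2).\tag{7.1}$$
The map $S/M^{\mathbb Z}\to T^\vee$ has degree $N$, and $|T^\vee|=\pi^2/|T|$. So
$$\mathcal A(R)=\frac{\pi^2N}{|T|\log M}\log R+O(1).\tag{7.2}$$

**The bundle.** The sheaf $V=\operatorname{pr}_*\mathcal O_S$ is locally free of rank $r$. Over a small disc in $\mathbb C^*$, lift $\zeta$ to a $\mathbb C$-valued function on $S$. Give the pullback of $V$ to $T\times(\text{disc})$ the operator $\bar\partial+\zeta\,d\bar z$, where $\zeta$ acts by multiplication.

Two lifts differ by a locally constant $L^\vee$-valued function $\nu$, and the gauge transformation $e^{\bar\nu z-\nu\bar z}$ identifies the resulting operators. This defines a holomorphic bundle $E$ on $T\times\mathbb C^*$ with spectrum $\varphi$.

Line bundles on the reduced Stein curve $S$ are trivial. So there is a holomorphic function $\vartheta$ on $S$ that is nonzero off $\operatorname{pr}^{-1}(Z)$ and has the form $u^2t^{m-1}$ on each piece above, with $u$ a unit. Off $Z$, define a metric on $V$ by
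$$h_\infty(x,x)=\sum_{\rm sheets}|x|^2/|\vartheta| .$$
It makes $E$ locally an orthogonal sum of rank one instantons.

On a piece over $D_b$, use the frame $e_j=m^{-1/2}ut^j$, $0\le j<m$. In this frame,
$$h_\infty=\operatorname{diag}(e^{v_j^\infty}),\qquad v_j^\infty=\frac{2j-m+1}m\log|Q| .$$
Multiplication by $t$ is the endomorphism $f$ with $fe_j=e_{j+1}$ for $j<m-1$ and $fe_{m-1}=Qe_0$.

**Local solutions.** A metric $\operatorname{diag}(e^{v_j(w)})$ gives an instanton exactly when
$$\tfrac14\Delta v_j=W_j-W_{j+1}\qquad(0\le j<m),$$
where $W_j=e^{v_j-v_{j-1}}$ for $0<j<m$, and $W_0=W_m=|Q|^2e^{v_0-v_{m-1}}$.

Minimize the convex functional $\int_{D_b}\sum_{j=0}^{m-1}(\frac18|dv_j|^2+W_j)$ over $W^{1,2}_0(D_b,\mathbb R^m)$. By the Moser–Trudinger inequality and elliptic regularity, the minimizer is a smooth solution. The sum $\sum v_j$ is harmonic with zero boundary values, so it vanishes.

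We need two estimates that are uniform as $|b|\to\infty$. Both use the Keller–Osserman bound: if $Y\ge0$ and $\Delta Y\ge cY^2-C$ on a unit disc, then $Y$ is bounded at the centre in terms of $c$ and $C$.

*First estimate.* Put $y_j=v_j-v_j^\infty$ and $x_j=y_j-y_{j-1}$, with indices modulo $m$. Both families sum to zero, so $\max x_j\ge c|y|$. On $D_b\setminus\frac18D_b$, the function $|Q|$ is bounded above and below uniformly in $b$. There,
$$\tfrac18\Delta|y|^2\ge|Q|^{2/m}\sum_jx_j(e^{x_j}-1)\ge c(|y|^2+|y|^4).$$
Thus $y$ is bounded at distance at least one from the boundary of this annulus. The maximum principle with an exponential barrier then gives $y=O(e^{-\sigma|b|})$ on $\frac34D_b\setminus\frac14D_b$. Elliptic estimates give the same bound for all derivatives of $y$ on $\frac23D_b\setminus\frac13D_b$.

*Second estimate.* Let $f^\dagger$ be the adjoint of $f$ for the local solution. The equations $\nabla_{\bar w}f=0$ and $F_{w\bar w}=-[f,f^\dagger]$ give
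$$\Delta|f|^2=4|\nabla_wf|^2+4|[f,f^\dagger]|^2=\tfrac12|F|^2 .$$
The eigenvalues of $f$ are bounded, so $|[f,f^\dagger]|\ge c|f|^2-C$. This follows by scaling and compactness, because a normal nilpotent matrix is zero. The Keller–Osserman bound now gives $|f|\le C$ on $\frac78D_b$.

Apply Jensen's formula to the bounded subharmonic function $|f|^2$ on $B(w,\kappa|b|/8)$. For $w\in\frac34D_b$ it gives
$$\int_{T\times B(w,1)}|F|^2\le C/\log|b| .$$
By $\epsilon$-regularity, the curvature of the local solution and each of its covariant derivatives tend uniformly to zero there.

For large $b$, interpolate between $v$ and $v^\infty$ with a cutoff on $\frac23D_b\setminus\frac13D_b$. We obtain a smooth metric $h_0$ on $E$ near infinity with
$$\operatorname{tr}F(h_0)=0,\qquad |\Lambda F(h_0)|\le Ce^{-\sigma|w|},\qquad |\nabla^kF(h_0)|\to0\quad(k\ge0).$$
Here $\Lambda$ is contraction with the Kähler form.

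**The exact solution.** By Donaldson [D], a holomorphic bundle over a compact Kähler manifold with nonempty boundary has a metric $h$ with $\Lambda F(h)=0$ and prescribed boundary values. Apply this on $T\times\{R_1\le|w|\le R_2\}$ with boundary value $h_0$. The maximum principle gives $\det h=\det h_0$.

We have the standard inequality [S, Lemma 3.1]
$$\Delta\log\operatorname{tr}(h_0^{-1}h)\ge-C|\Lambda F(h_0)| .$$
So $\log\operatorname{tr}(h_0^{-1}h)+C'e^{-\sigma|w|}$ is subharmonic for a fixed $C'$ and all large $R_1$. Therefore
$$0\le\log\big(\tfrac1r\operatorname{tr}(h_0^{-1}h)\big)\le C'e^{-\sigma R_1}.$$
Since the determinant is one, $\log(h_0^{-1}h)$ is uniformly small for large $R_1$, independently of $R_2$.

We now use the Bando–Siu interior estimate ([BS, Proposition 1]; see [JW, Theorem C.1]). When $\Lambda F(h)=0$ and $\det h=\det h_0$, it bounds each derivative of $\log(h_0^{-1}h)$ on a ball. The bound depends on the supremum of $|\log(h_0^{-1}h)|$, and on bounds for $F(h_0)$ and its derivatives, on the doubled ball.

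By interpolation, $\log(h_0^{-1}h)$ is uniformly $C^2$-small at distance at least one from the boundary. Fix a large $R_1$ and let $R_2\to\infty$ along a subsequence. The limit is an instanton on $T\times\{|w|>R_1+1\}$ with spectrum $\varphi$ and $|F|\le\epsilon_0$.

By (7.1), Theorem 4 applies with $\ell=c|w|^{(r-1)/(2r-1)}$ for small $c$. It gives $|F|=O(|w|^{-\alpha_r})$. Proposition 9 and (7.2) then give
$$\mathcal E(R)=\frac{8\pi^2N}{\log M}\log R+O(1).$$
Choose $M=\exp(8\pi^2N/\tau)$. ∎
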